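\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\OO{\mathcal O}
\def\VV{\mathcal V}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The smallest congruence hyperbolic 8-manifolds]{The smallest congruence hyperbolic 8-manifolds and the volumes of hyperbolic 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By reducing a Coxeter simplex group modulo $4$, an orientable hyperbolic $8$-manifold with Euler characteristic $8$ is constructed, and it is proved that no congruence hyperbolic $8$-manifold is smaller. In dimension $6$, every negative integer is shown to be the Euler characteristic of an orientable hyperbolic manifold. This determines all the volumes in that dimension.
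\end{abstract}

\maketitle

\section{Introduction}

Volume is the basic measure of the complexity of a hyperbolic manifold, by which we mean a connected complete Riemannian manifold of curvature $-1$ and finite volume. In even dimensions the Gauss--Bonnet Theorem makes it proportional to the Euler characteristic $\chi$. In dimensions $6$ and $8$, for instance,
$$
\vol(M^6)=-\frac{8\pi^3}{15}\,\chi(M^6),\qquad \vol(M^8)=\frac{16\pi^4}{105}\,\chi(M^8).
$$
One would like to know, in each even dimension, the least value of $|\chi|$ and then the full set of values.

In dimension $2$ the punctured spheres answer both questions. In dimension $4$, Ratcliffe and Tschantz \cite{RT} found non-compact manifolds with $\chi=1$, and obtained all positive integers from cyclic covers. The smallest known compact $4$-manifolds have $\chi=8$ and are due to Conder and Maclachlan \cite{CM} and Long \cite{Long}. In dimension $6$, Everitt, Ratcliffe and Tschantz reached the minimum $|\chi|=1$, first with non-orientable manifolds \cite{ERT05} and later with orientable ones \cite{ERT12}. The manifolds tabulated in \cite{ERT05} have finite first homology, so cyclic covers of them do not settle the second question.

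In dimension $8$ much less is known. The smallest example we are aware of is that of Everitt and Howlett \cite{EH}, with $\chi=2176$. The right-angled polytopes that succeed in lower dimensions are of limited use, because the numerator of $\chi(\PO_{8,1}\Z)$ is $17$, and so every torsion-free subgroup of finite index has $\chi$ divisible by $17$. Emery \cite{Emery} has excluded $\chi=2$ for compact orientable arithmetic manifolds.

We answer the second question in dimension $6$. In dimension $8$ we answer the first for \emph{congruence\/} manifolds, those whose group is arithmetic and contains a principal congruence subgroup of the orthogonal group defining it.

\begin{theorem}\label{thm:six}
For every integer $m\geq1$ there is an orientable non-compact hyperbolic $6$-manifold with $\chi=-m$. Thus the volumes of hyperbolic $6$-manifolds, and also those of the orientable ones, are exactly the positive integer multiples of $8\pi^3/15$.
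\end{theorem}

\begin{theorem}\label{thm:eight}
\textup{(a)} There is an orientable non-compact congruence hyperbolic $8$-manifold with $\chi=8$, and so with volume $128\pi^4/105$. It has connected covers of every degree, so every positive multiple of $8$ is the Euler characteristic of an orientable hyperbolic $8$-manifold.

\textup{(b)} Every congruence hyperbolic $8$-manifold, compact or not and orientable or not, has $\chi\geq8$.
\end{theorem}

We do not decide whether a hyperbolic $8$-manifold with $\chi=1$ exists. By (b), it could not be a congruence manifold.

The construction in dimension $8$ needs no computer. We pass to a Coxeter group in which the prime $17$ appears in the order of the quotient modulo $2$, rather than in the Euler characteristic, and then divide by a freely acting group of order $17\cdot8$. Division by a cyclic group of order $8$ is the device of \cite{ERT05,ERT12}. The prime $17$ plays a similar part for Long's $4$-manifolds, which come from the finite quotient $\Sp_4(4)$ of $[5,3,3,3]$; see \cite{Long} and \cite[\S2]{Chen}. The first step of the lower bound follows the method of Belolipetsky \cite{Bel} and Emery \cite{Emery}. Theorem \ref{thm:six} is obtained by mapping the groups of \cite{ERT12} to the infinite dihedral group.

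\section{Coxeter polytopes}\label{sec:cox}

For an integral lattice $J$ of signature $(n,1)$, write $Q(x)=(x,x)/2$ and $J_p=J\otimes\Z_p$. Let $\PO(J)$ be the group of automorphisms of $J$ that preserve each half of the light cone. It acts on $H^n$, and the elements of determinant $1$ are those preserving orientation. If $\Theta=\PO(J)$, then $\Theta(q)$ is the subgroup of elements congruent to $1$ modulo $q$. We often use the fact that the order of a finite subgroup divides the index of any torsion-free subgroup of finite index.

In dimension $6$ we need the right-angled polytope $P_6$ of \cite{ERT05} and \cite[\S2]{ERT12}. It has $27$ sides, each adjacent to $16$ others. If $R_6$ is the group generated by the reflections in the sides, and $\Sigma\cong W(E_6)$ is the symmetry group of $P_6$, then
$$
\PO(I_{6,1})=R_6\rtimes\Sigma .
$$

In dimension $8$ let $\Gamma$ be the reflection group of the non-compact simplex with Coxeter symbol
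\begin{center}
\begin{picture}(160,32)
\put(10,25){\line(1,0){140}}
\multiput(10,25)(20,0){8}{\circle*{5}}
\put(70,25){\line(0,-1){20}}
\put(70,5){\circle*{5}}
\end{picture}
\end{center}
The simplex has volume $\pi^4/4572288000$ by \cite{JKRT}, so that
\begin{equation}\label{eq:chi}
\chi(\Gamma)=1/w,\qquad\text{where } w=|W(E_8)|=2^{14}\,3^5\,5^2\,7 .
\end{equation}
The nine simple roots, taken with norm $(r,r)=2$, span the even lattice
$$
L=U\oplus E_7\cong E_8\oplus\langle-2\rangle
$$
of determinant $-2$, where $U$ is the even unimodular lattice of signature $(1,1)$. Removing the leftmost node gives the copy of $E_8$. The group $\Gamma$ has the least covolume of all non-cocompact lattices in $\Isom H^8$ by \cite{Hild}. In particular it is maximal, and $\Gamma=\PO(L)$.

Let $z\in E_7$ generate the orthogonal complement of $E_6$. Then $(z,z)=6$, and $z$ spans the radical of the bilinear form on $L/2L$. The quotient $V=L/(2L+\Z z)$ is an $8$-dimensional space over $\F_2$ with a symplectic form $B$. Since $Q(z)$ is odd, an isometry of $(L/2L,Q)$ is determined by its action on $V$. Thus $\Gamma/\Gamma(2)$ embeds in $\Sp(V)=\Sp_8(2)$.

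\begin{lemma}\label{lem:onto}
$\Gamma/\Gamma(2)=\Sp(V)$, and $\chi(\Gamma(2))=68$.
\end{lemma}

\begin{proof}
The group $W(E_8)$ maps onto the stabilizer $\mathrm O_8^+(2)$ of the hyperplane $E_8/2E_8$ of $L/2L$, and this is a maximal subgroup of $\Sp_8(2)$ \cite{Atlas}. The ninth generating reflection moves the hyperplane. Finally, $|\Sp_8(2)|=2^{16}\,3^5\,5^2\,7\cdot17=68w$.
\end{proof}

\section{The congruence two subgroup}\label{sec:two}

Let $\zeta$ be a primitive $17$th root of unity. As $2$ has order $8$ modulo $17$, the ring $\OO=\Z_2[\zeta]$ is unramified of degree $8$ over $\Z_2$. Let $\sigma$ be its Frobenius automorphism, put $\tau=\sigma^4$, and write $\bar x=\tau x$. We write $\Tr$ for the traces $\OO\to\Z_2$ and $\F_{256}\to\F_2$, and $\tr$ for the trace $\F_{16}\to\F_2$.

The form $\Tr(x\bar y)$ makes $\OO$ an even unimodular $\Z_2$-lattice. Its quadratic form modulo $2$ is $\tr(x^{17})$, which has $120$ zeros and so is of minus type. The lattice $z^\perp=U\oplus E_6$ is also of minus type modulo $2$, and an even unimodular $\Z_2$-lattice is determined by its rank and type. Since $z^\perp\oplus\Z z$ has index $3$ in $L$, we may identify
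$$
L_2=\OO\oplus\Z_2z,\qquad V=\F_{256},\qquad B(x,y)=\Tr(x\bar y).
$$
Let $G$ be the orthogonal group of $L_2$ and $G(2)$ its congruence two subgroup. Multiplication by $\zeta$ and the automorphism $\sigma$, both extended so as to fix $z$, generate a subgroup
$$
N=\langle\zeta\rangle\rtimes\langle\sigma\rangle\leq G
$$
of order $136$. It embeds in $\Sp(V)$ as the normalizer of a Sylow $17$-subgroup.

For $h=1+2X$ in $G(2)$ put
$$
A_h(x,y)=(x,Xy)\bmod 2 .
$$
The equation $Q(hx)=Q(x)$ gives $(x,Xx)=-2Q(Xx)$, so $A_h$ is alternating. Also $A_h(z,y)=0$ for all $y$, so $A_h$ is a form on $V$. The map $h\mapsto A_h$ is a $G$-equivariant homomorphism depending only on $h$ modulo $4$.

Every bilinear form on $V$ has a unique expression
\begin{equation}\label{eq:expand}
A(x,y)=\sum_{j=0}^{7}\Tr\bigl(a_j\,x\,y^{2^j}\bigr),\qquad a_j\in\F_{256},
\end{equation}
and if $A$ is symmetric then $a_4=\bar a_4$. We define a homomorphism
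$$
\lambda:G(2)\to\F_{16},\qquad \lambda(h)=\text{the coefficient $a_4$ of }A_h .
$$
As $\zeta^{1+16}=1$, it follows from \eqref{eq:expand} that
\begin{equation}\label{eq:equiv}
\lambda(\zeta h\zeta^{-1})=\lambda(h),\qquad \lambda(\sigma h\sigma^{-1})=\lambda(h)^2 .
\end{equation}

The form $B$ has $a_4=1$. For $e,f\in V$, the alternating form
$$
A_{e,f}(x,y)=B(e,x)B(f,y)+B(f,x)B(e,y)
$$
has $a_4=\bar ef+e\bar f$, and hence $\tr a_4=B(e,f)$. These forms span the space of alternating forms, and $\Sp(V)$ permutes them preserving $B(e,f)$. Therefore $\tr\circ\lambda$ is invariant under conjugation by all of $G$.

\begin{lemma}\label{lem:inv}
Every non-trivial element of finite order in $\Gamma(2)$ is an involution. The values of $\lambda$ on these involutions are exactly $1$ and the eight elements of $\F_{16}$ of trace $1$. In particular $\lambda(\Gamma(2))=\F_{16}$.
\end{lemma}

\begin{proof}
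Such an element $\gamma$ has order $2$ by Minkowski's lemma. The projections $(1\pm\gamma)/2$ are integral, so $L=L_+\oplus L_-$ is the orthogonal sum of the two eigenlattices, and $A_\gamma(x,y)=(x_-,y_-)\bmod2$. The lattice $L_-$ is positive definite, since $\gamma$ fixes a point of $H^8$. As $\det L=-2$, one of $L_\pm$ is even unimodular, and so has signature divisible by $8$. There are two cases. If $L_-\cong E_8$, then $A_\gamma=B$ and $\lambda(\gamma)=1$. If $L_+\cong U$, with standard basis $e,f$, then $A_\gamma=B+A_{e,f}$, and
$$
\lambda(\gamma)=1+\bar ef+e\bar f
$$
has trace $1$.

The two cases are realized by the central involutions of $W(E_8)$ and of the Weyl group of the summand $E_7$. By Lemma \ref{lem:onto}, the conjugates of the second realize every pair $e,f\in V$ with $B(e,f)=1$. Taking $e=1$ gives all the elements of trace $1$, and these span $\F_{16}$.
\end{proof}

\begin{lemma}\label{lem:det}
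If $\gamma\in\Gamma(2)$, then $\det\gamma=(-1)^{\tr\lambda(\gamma)}$.
\end{lemma}

\begin{proof}
The character $\kappa=(-1)^{\tr\circ\lambda}$ of $\Gamma(2)$ is non-trivial and $\Gamma$-invariant, so $\Gamma/\ker\kappa$ is a central extension of $\Sp_8(2)$ by $\Z/2$. The group $\Sp_8(2)$ is perfect with trivial Schur multiplier \cite{Atlas}. Hence the extension splits, and $\kappa$ extends to a non-trivial character of $\Gamma$. The generating reflections are all conjugate, so the only such character is $\det$.
\end{proof}

\section{Constructing the manifolds}\label{sec:construct}

Let $\Lambda\leq\Gamma$ be the preimage of $N\leq\Sp(V)$, so that $\chi(\Lambda)=68/136=1/2$. Each $\gamma\in\Lambda$ can be written as $h\zeta^i\sigma^j$ for a unique $h\in G(2)$ and a unique $\zeta^i\sigma^j\in N$. By \eqref{eq:equiv}, the map
$$
\Phi:\Lambda\to\F_{16}\rtimes\langle\sigma\rangle,\qquad h\zeta^i\sigma^j\mapsto(\lambda(h),\sigma^j),
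$$
is a homomorphism. Here $\sigma$ has order $8$ and acts on $\F_{16}$ by squaring. By Lemmas \ref{lem:onto} and \ref{lem:inv}, $\Phi$ is surjective.

The determinant is trivial on $\ker\Phi\cap\Gamma(2)$ by Lemma \ref{lem:det}, and this subgroup has odd index in $\ker\Phi$. So the determinant factors through $\Phi$. It is non-trivial on $\F_{16}$, so we can choose $b\in\F_{16}$ for which $g=(b,\sigma)$ has determinant $1$. We have $g^4=(\tr b,\tau)$ and $g^8=1$. Put
$$
\Pi_0=\Phi^{-1}\langle g\rangle .
$$
This group preserves orientation, contains $\Gamma(4)$, and has index $16$ in $\Lambda$. Thus $\chi(\Pi_0)=8$.

\begin{proposition}\label{prop:free}
The group $\Pi_0$ is torsion-free.
\end{proposition}

\begin{proof}
Suppose that $\gamma\in\Pi_0$ has prime order. Since $\lambda$ vanishes on $\Pi_0\cap\Gamma(2)$, Lemma \ref{lem:inv} shows that $\gamma\notin\Gamma(2)$. The order is not $17$, as $\gamma$ is a $9\times9$ integer matrix. So $\gamma$ is an involution, and $\gamma=h\zeta^i\tau$ with $\lambda(h)=\tr b\in\F_2$. Composing the identification of $\OO$ with a power of $\zeta$ does not alter $\lambda$, and allows us to assume that $\gamma=h\tau$. We describe the $(-1)$-eigenlattice $L_-$ of $\gamma$ in two incompatible ways.

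We first show that $(L_-,Q)$ is $\Z^4$ with the form $x_1^2+\cdots+x_4^2$. Both $(1-\gamma)L$ and $(1+\gamma)L$ reduce modulo $2$ to the $4$-dimensional subspace $\F_{16}$ of $\OO/2\OO$. So both eigenlattices have rank at least $4$. As $\det\gamma=1$, the rank of $L_-$ is $4$. It follows that $L_-/2L_-=\F_{16}$ and $L_-\otimes\Z_2=(1-\gamma)L_2$. For $y\in L_2$ and $x\in L_-$ we have
$$
\tfrac12\bigl((1-\gamma)y,x\bigr)=(y,x),
$$
and no non-zero element of $\F_{16}$ lies in the radical of $L/2L$. Hence the form $\frac12(\ ,\ )$ on $L_-$ is integral, and unimodular at $2$. It is unimodular at each odd prime $p$ too, because $L_-\otimes\Z_p$ is an orthogonal summand of $L_p$. It is positive definite of rank $4$, so it is the standard form on $\Z^4$. Consequently
\begin{equation}\label{eq:one}
\text{exactly one non-zero class of $L_-/2L_-$ has $Q\equiv0\bmod4$,}
\end{equation}
namely the class of $(1,1,1,1)$.

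We now compute $Q$ from the equation $\gamma=h\tau$. Write $A=A_h$. For $y\in\OO$,
\begin{equation}\label{eq:Q}
Q(y-\gamma y)=(y,y)-(y,\gamma y)\equiv\Tr(y\bar y)-\Tr(y^2)-2A(y,\bar y)\pmod 4 .
\end{equation}
Since $\gamma^2=1$ we have $\tau h\tau^{-1}=h^{-1}$, so $A$ is $\tau$-invariant. Being symmetric, it satisfies $A(y,\bar y')=A(y',\bar y)$. The function $y\mapsto A(y,\bar y)$ on $\F_{256}$ is therefore additive, and its reduced polynomial involves only the monomials $y^{2^i}$. In \eqref{eq:expand}, the term $j=4$ contributes $\Tr(a_4y^2)$ to this function. The other terms contribute only monomials $y^{2^i+2^{i'}}$ with $0\leq i<i'\leq7$, and so they must cancel. Thus
$$
A(y,\bar y)=\Tr(\lambda(h)y^2)=\tr(b)\Tr(y^2).
$$

The primitive $17$th roots of unity form two orbits under $\sigma$. The sums over these orbits are the Gauss periods, which are the roots of $t^2+t-4$. One root is a $2$-adic unit, so the other is divisible by $4$. Let $y$ run over the orbit of eight roots of unity belonging to the latter. Then $\Tr(y\bar y)=8$ and $\Tr(y^2)=\Tr(y)\equiv0\bmod4$, so \eqref{eq:Q} gives $Q(y-\gamma y)\equiv0\bmod4$. But modulo $2$ the vectors $y-\gamma y\equiv y+y^{-1}$ take four distinct non-zero values. This contradicts \eqref{eq:one}.
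\end{proof}

So $H^8/\Pi_0$ is an orientable non-compact congruence manifold with $\chi=8$. To obtain covers, in both dimensions, we use the following observation:
\begin{equation}\label{eq:dihedral}
\parbox{0.85\textwidth}{if a group has a homomorphism to $\Isom\Z$ with infinite image, then it has a subgroup of every finite index.}
\end{equation}
Indeed the image is $\Z$ or $\Z\rtimes\Z/2$, and in these $m\Z$ and $m\Z\rtimes\Z/2$ have index $m$.

\begin{proof}[Proof of Theorem \ref{thm:eight}\textup{(a)}]
It remains to map $\Lambda$ to $\Isom\Z$ with infinite image. We count crossings with a family of hyperplanes, in the manner of Millson \cite{Millson}.

If $h=1+2X\in G(2)$, then $A_h(x,z)=0$ for all $x$, so $Xz$ is congruent to $0$ or $z$ modulo $2$. Since $N$ fixes $z$, there is a character $\varepsilon:\Lambda\to\{\pm1\}$ with $\gamma z\equiv\varepsilon(\gamma)z\bmod4L$. Let
$$
\VV=\{v\in L:\ (v,v)=6,\ v\equiv z\bmod 4L\},
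$$
so that $\gamma\VV=\varepsilon(\gamma)\VV$. The hyperplanes $v^\perp$, for $v\in\VV$, form a locally finite family. For $x,y\in H^8$ lying on none of them, put
$$
d(x,y)=\tfrac12\sum_{v\in\VV}\bigl(\sgn(v,y)-\sgn(v,x)\bigr)\in\Z .
$$
Then $d(x,y)+d(y,y')=d(x,y')$ and $d(\gamma x,\gamma y)=\varepsilon(\gamma)d(x,y)$. For fixed $x$, letting $\gamma$ act by $t\mapsto\varepsilon(\gamma)t+d(x,\gamma x)$ therefore defines a homomorphism $\Lambda\to\Isom\Z$.

Let $e\in U$ be a primitive isotropic vector. A small enough horoball at $e$ misses every $v^\perp$ with $v\in\VV$ and $(v,e)\neq0$, since then $|(v,e)|\geq1$. Choose $x$ in this horoball. The remaining $v\in\VV$ have the form $v'+4ne$, with $n\in\Z$ and $v'\in z+4E_7$ of norm $6$. Now $v'-z$ has norm at most $24$, while non-zero vectors of $4E_7$ have norm at least $32$, so $v'=z$. The parabolic element
$$
\beta(y)=y+2(y,e)z-2(y,z)e-12(y,e)e
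$$
of $\Gamma(2)$ preserves the horoball and sends $z+4ne$ to $z+4(n-3)e$. Hence $\varepsilon(\beta)=1$ and $d(x,\beta x)=\pm3$. The image of $\Lambda$ is thus infinite, as is that of $\Pi_0$, and \eqref{eq:dihedral} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
By \cite{ERT12} there is a torsion-free, orientation-preserving group $\Pi\leq R_6\rtimes\Sigma$ with $\chi(\Pi)=-1$. As in \cite{ERT05}, the manifold $H^6/\Pi$ is the quotient of a manifold whose group lies in $R_6$ by a free action of $\Z/8$. So the image $H$ of $\Pi$ in $\Sigma$ is a $2$-group.

The polytope $P_6$ has $27\cdot10/2=135$ unordered pairs of non-adjacent sides. This number is odd, so $H$ preserves such a pair $\{S,S'\}$. Let the reflections in $S$ and $S'$ act on $\Z$ by $t\mapsto-t$ and $t\mapsto2-t$, and let the other $25$ generators of $R_6$ act trivially. This respects the relations of the right-angled group $R_6$. Let an element of $H$ act trivially if it fixes $S$, and by $t\mapsto1-t$ if it exchanges $S$ and $S'$. Conjugation by $t\mapsto1-t$ exchanges the two reflections, so we obtain a homomorphism $R_6\rtimes H\to\Isom\Z$ with infinite image.

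As $\Pi$ has finite index in $R_6\rtimes H$, its image is infinite too. By \eqref{eq:dihedral}, $H^6/\Pi$ has a connected cover of every degree $m$, and this cover is orientable with $\chi=-m$. The Gauss--Bonnet Theorem allows no other volumes.
\end{proof}

\section{The lower bound}\label{sec:lower}

Throughout this section $\Pi$ is a torsion-free arithmetic lattice in $\Isom H^8$ with $m=\chi(\Pi)\leq7$. Put $L'=I_{7,1}\oplus\langle3\rangle$. The group $\PO(I_{7,1})$ contains $W(E_7)$, of order $2^{10}\,3^4\,5\cdot7$ (see \cite[\S2]{ERT05}), and hence so does $\PO(L')$.

\begin{proposition}\label{prop:two}
Up to conjugacy, either $\Pi\leq\Gamma$, or $m=5$ and $\Pi$ is a subgroup of $\PO(L')$ of index $2^a\,3^4\,5\cdot7$ with $a\leq15$.
\end{proposition}

\begin{proof}
Let $\Theta\geq\Pi$ be a maximal arithmetic lattice. It is the normalizer of a principal arithmetic subgroup of a spin group over a totally real field $k$, of degree $d$ and discriminant $D$ \cite[Proposition 1.4]{BP}. Let $S$ be the set of finite places at which the defining parahoric subgroup is not hyperspecial.

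We quote the following consequences of Prasad's formula \cite{Prasad} and the index bound of \cite{BP} from \cite[\S2]{Emery}. They are stated there for the preimage of $\Theta$ in $\mathrm{Spin}(8,1)$, whose Euler characteristic is $\chi(\Theta)$ or $\chi(\Theta)/2$. First,
\begin{equation}\label{eq:bound}
\chi(\Theta)>\frac18\Bigl(\frac{6C}{\pi}\Bigr)^dD^{17},\qquad C=\frac{3!\,5!\,7!}{(2\pi)^{20}} .
\end{equation}
Second, if $k$ has class number one, then
\begin{equation}\label{eq:prasad}
\chi(\Theta)=2^c\prod_{v\in S}\mu_v\prod_{j=1}^4|\zeta_k(1-2j)|
\end{equation}
for some $c\in\Z$ and positive integers $\mu_v$, which are listed in \cite[Table 1]{Emery}. Third, if $k=\Q$, then
\begin{equation}\label{eq:index}
\chi(\Theta)\geq\frac1{2w}\prod_{p\in S}\frac{\mu_p}{4}.
\end{equation}
Note that the numerator of $\chi(\Theta)$ divides $m$.

Suppose that $k\neq\Q$. From \eqref{eq:bound} and $\chi(\Theta)\leq7$ we get $D<1.27\cdot3.45^d$. Totally real fields have $D\geq725$ when $d=4$, and $D>6.5^d$ when $d\geq5$. This leaves the quadratic fields with $D=5,8,12,13$ and the cubic field with $D=49$, all of class number one. By \cite[Table 2]{Emery}, the numerator of $\zeta_k(-3)$ or $\zeta_k(-5)$ is divisible by $67,19,41,29,79$ respectively. These fields are abelian of conductor at most $13$, so the expression of $\zeta_k(1-2j)$ by generalized Bernoulli numbers shows that no prime above $13$ occurs in its denominator for $j\leq4$. Then \eqref{eq:prasad} gives $m\geq19$, a contradiction.

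So $k=\Q$, and the product of zeta values is $8/w$. The odd part of $\prod\mu_p$ therefore divides $3^5\,5^2\,7m$. By the table, $\mu_p$ is a multiple of $p^4+1$, except when the group is non-split at $p$ and the parahoric has type ${}^2D_4$, in which case $\mu_p=p^4-1$. The number $p^4+1$ has a prime factor congruent to $1$ modulo $8$, so only the exception occurs. Thus $S$ is the set of non-split primes. It has even size, by Hilbert reciprocity and the fact that $L$ is split at all primes. The odd prime factors of $p^2+1$ are congruent to $1$ modulo $4$, so for $p\in S$ the number $p^2+1$ divides $2\cdot5^3$. Hence $S$ is empty or consists of two of the primes $2,3,7$.

Parahoric subgroups of these two types are stabilizers of lattices $J'\oplus\Z_pu$, with $J'$ even unimodular of rank $8$ \cite{Tits}. In the hyperspecial case $Q(u)$ is a unit. In type ${}^2D_4$, the lattice $J'$ is of minus type and $Q(u)$ has valuation $\pm1$. In each case they form one conjugacy class under the orthogonal group. So $\Theta=\PO(J)$, where $J$ may be taken in a genus depending only on $S$. This genus has one class, since it is indefinite and has a large unimodular component at every prime \cite[\S\S102, 104]{OM}. Representatives are as follows:
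$$
\begin{array}{c|cccc}
S&\varnothing&\{2,3\}&\{2,7\}&\{3,7\}\\ \hline
J&L&L'&I_{7,1}\oplus\langle7\rangle&U\oplus A_6\oplus\langle6\rangle\\
\prod\mu_p&1&15\cdot80&15\cdot2400&80\cdot2400
\end{array}
$$
(In the last three columns, $J'$ has non-square determinant at the least odd prime of $S$, and reciprocity gives the type at the other prime.)

If $S$ is non-empty, then $\Theta$ has an element of order $5$, so $5$ divides $[\Theta:\Pi]=m/\chi(\Theta)$. By \eqref{eq:prasad} this forces $S=\{2,3\}$ and $m=5$. The index then has odd part $3^4\,5\cdot7$, and \eqref{eq:index} gives $a\leq15$.
\end{proof}

From now on $J$ is $L$ or $L'$, and $\Pi\leq\Theta=\PO(J)$. In both cases
\begin{equation}\label{eq:divides}
\text{the odd part of $[\Theta:\Pi]$ divides $3^6\,5^3\,7^2$.}
\end{equation}

\begin{lemma}\label{lem:level}
If $\Pi$ is a congruence subgroup, then it contains $\Theta(2^\ell)$ for some $\ell$.
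\end{lemma}

\begin{proof}
Suppose that $\Pi\geq\Theta(2^\ell q)$, with $q$ odd and $\ell$ large, and put $K=\Theta(2^\ell)$. An element of $K$ has determinant $1$. Its spinor norm is represented by a divisor of $6$ and is a square in $\Q_2$, so it is trivial. By strong approximation, $K$ is dense in $\prod_{p\neq2}\Omega(J_p)$, where $\Omega(J_p)$ is the spinor kernel. If $K\not\leq\Pi$, then the closure of $\Pi\cap K$ is a proper open subgroup of this product, of index dividing $[\Theta:\Pi]$.

The group $\Omega(J_p)$ is an extension of the simple group $\Omega_9(p)$ by a pro-$p$ group with chief factors of order $p^{36}$. The one exception is $\Omega(L'_3)$, where the simple group is $\Omega_8^-(3)$ and the chief factors have orders $3^8$ and $3^{28}$. A maximal open subgroup of the product either has one of these orders as its index, or is the preimage of a maximal subgroup of one of the simple groups. The first possibility is excluded by \eqref{eq:divides}. So the image $H$ of $\Pi\cap K$ in one of the simple groups is proper.

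No proper subgroup of $\Omega_8^-(3)$ has order divisible by both $13$ and $41$ \cite[Tables 8.52, 8.53]{BHR}. So by \eqref{eq:divides} the simple group is $\Omega_9(p)$, and $p^{10}$ divides $|H|$. No irreducible maximal subgroup of $\Omega_9(p)$ has order divisible by $p^{10}$ \cite[Tables 8.58, 8.59]{BHR}, so $H$ is reducible. Also by \eqref{eq:divides}, $H$ has an element of odd prime order dividing $p^4+1$. This element fixes a non-singular line and is irreducible on its orthogonal complement, which is of minus type. That line is then the unique $H$-invariant line, and so it is preserved by $\Pi$.

The lines of this type form one orbit under $\Omega_9(p)$, of size $p^4(p^4-1)/2$. By \eqref{eq:divides} we have $p=3$, and so $J=L$. The orbit contains the line spanned by a root $r\in E_8$, because $r^\perp$ has determinant $-1$ modulo $3$. The stabilizer of this line in $\Gamma$ has index divisible by $3^4$ and contains a copy of $W(E_7)$. As $\Pi$ is torsion-free, $3^8$ divides $[\Gamma:\Pi]$, contrary to \eqref{eq:divides}.
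\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}\textup{(b)}]
Suppose that $\Pi$ is a congruence subgroup, so that $\Pi\geq\Theta(2^\ell)$. The group $\Theta(2)/\Theta(2^\ell)$ is a $2$-group. The quotient $\Theta/\Theta(2)$ is $\Sp_8(2)$ when $J=L$. When $J=L'$, it acts faithfully on the even vectors modulo $2$, and by strong approximation it lies between $\Omega_8^-(2)$ and $\mathrm O_8^-(2)$. Here $|\Omega_8^-(2)|=2^{12}\,3^4\,5\cdot7\cdot17$.

For $p=3,5,7$, a Sylow $p$-subgroup of $W(E_8)$, respectively $W(E_7)$, therefore maps isomorphically onto one of $\Theta/\Theta(2^\ell)$. An element of order $p$ in $\Pi/\Theta(2^\ell)$ would thus lift to an element of order $p$ in $\Pi$. Hence the image $H$ of $\Pi$ in $\Theta/\Theta(2)$ has order $17\cdot2^i$ for some $i$, the factor $17$ being forced by \eqref{eq:divides}. By Burnside's theorem $H$ is solvable. An element of order $17$ is irreducible on $\F_2^8$, so $H$ has no non-trivial normal $2$-subgroup, and its Sylow $17$-subgroup is normal. Thus $H$ is conjugate in $\Sp_8(2)$ into $N$, and $i\leq3$.

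If $J=L'$, then $2^9$ divides $[\Theta/\Theta(2):H]$, and $\Theta(2)$ contains a group of $2^8$ diagonal matrices. So $2^{17}$ divides $[\Theta:\Pi]$, contradicting Proposition \ref{prop:two}.

Thus $J=L$ and $\Theta=\Gamma$, and we may assume that $H\leq N$. Let $\Pi\cap\Gamma(2)$ have index $2^j$ in $\Gamma(2)$. By Lemma \ref{lem:onto}, $m=2^{2+j-i}$, and so
\begin{equation}\label{eq:ji}
j\leq i\leq3 .
\end{equation}

We claim that $\Pi$ contains the kernel of $\lambda$ on $\Gamma(2)$. Let hats denote closures in $G$. The subgroups of order $17$ in $G(2)\langle\zeta\rangle$ are conjugate under $G(2)$. Moving the splitting $L_2=\OO\oplus\Z_2z$ by an element of $G(2)$ does not change $\lambda$, so we may assume that $\zeta\in\widehat\Pi$. Put $E=\widehat\Gamma(2)\langle\zeta\rangle$, and let $R$ be the closed normal subgroup of $E$ generated by $\zeta$. The subgroup $\widehat\Pi\cap E$ has at most $8$ cosets in $E$. Elements of order $17$ act trivially on these, so $R\leq\widehat\Pi$. By the Frattini argument, $E/R$ is a quotient of the centralizer $Z$ of $\zeta$ in $\widehat\Gamma(2)$.

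An element of $Z$ acts on $z$ by a sign, and on $\OO$ as multiplication by some $u\equiv1\bmod2$ with $u\bar u=1$. So $Z$ is a closed subgroup of a group isomorphic to $\Z_2^4\times\{\pm1\}^2$. The three involutions of that group are $-1$ on $\OO$, on $\Z_2z$, or on both. Their spinor norms are $-3$, $3$ and $-9$, none of which is a square in $\Q_2$. But $\Gamma$ is generated by reflections in vectors with $Q=1$, so the spinor norm is trivial on $\widehat\Gamma$. Hence $Z$ is torsion-free, and $E/R$ is an abelian pro-$2$ group with at most four generators.

By \eqref{eq:equiv}, $\lambda$ induces a surjection $E/R\to\F_{16}$, which must be the Frattini quotient. Lemma \ref{lem:inv} now shows that $E/R$ is generated by images of involutions. It therefore has exponent $2$ and equals $\F_{16}$. This proves the claim.

So $\Pi\cap\Gamma(2)$ is the preimage of a subgroup $Y\leq\F_{16}$ of index $2^j$, and $Y$ is invariant under $H$. By Lemma \ref{lem:inv}, $Y$ lies in the kernel of $\tr$ and does not contain $1$. Hence $j\geq2$, and \eqref{eq:ji} gives $i\geq2$. Then $Y$ is invariant under $y\mapsto y^4$. For $y\in Y$ the element $y+y^4$ lies in $\F_2$, because $\tr y=0$, and so it vanishes. Thus $Y$ is a proper subgroup of $\F_4$, which gives $j\geq3$ and $i=3$. Now $Y$ is invariant under squaring, so $y+y^2\in Y\cap\F_2=0$ for all $y\in Y$. Hence $Y=0$ and $j=4$, contradicting \eqref{eq:ji}.
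\end{proof}

Proposition \ref{prop:two} does not use the congruence hypothesis. It shows that an arithmetic hyperbolic $8$-manifold with $\chi=1$ would have to come from a subgroup of $\Gamma$ complementary to $W(E_8)$, and by Theorem \ref{thm:eight} this subgroup would be non-congruence. We do not know whether such a subgroup exists.

\end{document}
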